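\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\defc}{defc}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tail}{\textsc{tail}}
\DeclareMathOperator{\TI}{TI}
\newcommand{\NU}{\text{\sc nu}}
\newcommand{\mind}{\mathrm{min}_{\Delta}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\ptn}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the flagpole construction]
{Chain decompositions of $q,t$-Catalan numbers:\\
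a short proof of the flagpole construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Lee, Li, and Loehr showed how to build the global chain indexed by a
flagpole partition, or by a generalized flagpole partition, from the chains
indexed by certain smaller partitions. The new chains come in opposite pairs,
and each pair yields a symmetric part of every $q,t$-Catalan number.
We give a short, self-contained proof of their theorem, with the same
hypotheses and all of the structural conclusions. First, an invariant family
of words replaces the explicit computation of second-order tails. Second,
the opposite property, applied to two adjacent terms of a known chain,
determines how each antipodal vector begins. Third, a single area threshold
shows that the new pieces fit together and that the new chains are disjoint.
\end{abstract}

\maketitle

\section{Introduction}
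\label{sec:intro}

This article concerns chain decompositions of the $q,t$-Catalan numbers
\[ \Cat_n(q,t)=\sum_{\gamma:\,\mind(\gamma)\leq n}
   q^{\binom n2-|\gamma|}t^{\dinv(\gamma)}. \]
Here $\gamma$ is an integer partition, $\mind(\gamma)$ is the least $n\geq1$
for which $\gamma$ fits inside $\ptn{n-1,\ldots,1,0}$, and the statistic
$\dinv$ is recalled in~\S\ref{subsec:classes}. The \emph{deficit}
$\defc(\gamma)=|\gamma|-\dinv(\gamma)$ measures how far the degree of a term
falls below $\binom n2$. General background can be found in~\cite{hag-book}.

\subsection{Global Chains}

Lee, Li, and Loehr~\cite{LLL18} conjectured that the partitions of deficit $k$
can be arranged in infinite sequences $\C_\mu$, one for each partition $\mu$
of $k$, along which dinv rises in steps of $1$. Let $\Cat_{n,\mu}(q,t)$ be
the part of $\Cat_n(q,t)$ contributed by $\C_\mu$. The conjecture also asks
for an involution $\mu\mapsto\mu^*$ with the \emph{opposite property}
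\begin{equation}\label{eq:opp}
 \Cat_{n,\mu^*}(t,q)=\Cat_{n,\mu}(q,t)\quad\mbox{for all $n>0$.}
\end{equation}
Han, Lee, Li, and Loehr~\cite{HLLL20} reduced~\eqref{eq:opp} to finitely many
numerical conditions and found all the chains for $k\leq11$.

\subsection{The Flagpole Construction}

The main result of the sequel~\cite{HLLL21} is a recursive step toward this
conjecture. Suppose $\mu$ is a flagpole partition or a generalized flagpole
partition, and suitably structured chains are known for a specific list of
smaller partitions. Then one can construct $\mu^*$, $\C_\mu$, and $\C_{\mu^*}$
with the same structure, and the chains so obtained are pairwise disjoint
\cite[Theorems 6.4, 6.5, and 8.4]{HLLL21}. We prove these statements as
Theorems~\ref{thm:main} and~\ref{thm:iterate}.

The definitions and the chains themselves are those of~\cite{HLLL21}.
What is new is the proof that the construction works. It assumes no earlier
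result, and it differs from the original in the following ways.
\begin{itemize}
\item Lemma~\ref{lem:theta} compares areas with one number,
 $\theta_n(\rho)=2n-5-\rho_1$. This shows that the parts of a new chain occur
 in the right order, that the added terms avoid all second-order tails, and
 that different chains are disjoint. It replaces the table of exceptions
 in~\cite[\S7.1]{HLLL21} and the seven-step argument, with its second
 antipode map, in~\cite[\S7.4]{HLLL21}.
\item Lemma~\ref{lem:mirror} reflects two adjacent terms of a known chain.
 Together with the threshold, it replaces the analysis of plateaus
 in~\cite[\S\S2.6, 7.2, 7.3]{HLLL21}.
\item Proposition~\ref{prop:tail2} extracts what is needed about second-order
 tails from an invariant family of words, without the closed formulas
 of~\cite[\S3.3]{HLLL21}.
\item Generalized flagpole partitions are treated from the outset. Ordinary
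 ones are a special case by Theorem~\ref{thm:flag}, where one weighted count
 replaces the seven cases of~\cite[\S4.1]{HLLL21}.
\end{itemize}
We do not revisit the enumerative results of~\cite{HLLL21} or its full
description of the second-order tails, since our proof does not use them.

\subsection{Related Work}

Bijections interchanging area and dinv on all Dyck paths of a given order
were recently found by Hawkes~\cite{Haw26c} and by Baek, Hwang, La, and
Yang~\cite{BHLY26}. Hawkes~\cite{Haw26a,Haw26b} had earlier studied the range
$\defc\leq2n-8$, which is the inequality that defines flagpole partitions.
Those results are stated for one value of $n$ at a time, whereas a global
chain must serve all $n$ at once. To our knowledge, \cite{HLLL21} contains the
only previous proof of the flagpole construction.

\section{Preliminaries on Dyck Classes, the Successor Map, and Tails}
\label{sec:prelim}

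This section sets up the objects of~\cite{LLL18,HLLL20,HLLL21} and proves the
few facts about them that we use. Apart from Lemma~\ref{lem:theta}, these
facts can be found in those papers.

\subsection{Dyck Classes and Their Statistics}
\label{subsec:classes}

We work with words of integers, which may be empty. The notation $x^c$ means
$c$ copies of the letter $x$, and $W^{\pm}$ is the word $W$ with $\pm1$ added
to each letter. A word is \emph{binary} or \emph{ternary} if its letters lie
in $\{0,1\}$ or $\{0,1,2\}$, respectively. A \emph{quasi-Dyck vector} (QDV) is
a word $v=v_1\cdots v_n$ with $v_1=0$ and $v_{i+1}\leq v_i+1$. It is a
\emph{Dyck vector} if it has no negative letter.

The QDV $v$ \emph{represents} the partition
$[v]=\ptn{n-1-v_n,\ldots,1-v_2,0-v_1}$, also called its \emph{Dyck class}.
A partition $\gamma$ with $\ell(\gamma)$ positive parts has one representative
of each length $n>\ell(\gamma)$, and the one after $v$ is $0v^+$. So a
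representative is the shortest one iff it does not begin with $01$.
The shortest Dyck vector representing $\gamma$ is called \emph{reduced}, and
its length is $\mind(\gamma)$. A Dyck vector other than $0$ is reduced iff it
has a second $0$. We call a Dyck vector beginning with $00$ a \emph{corner}.
The \emph{profile} of a sequence of partitions is its sequence of
$\mind$-values.

Put $\len(v)=n$ and $\area(v)=\sum_i v_i=\binom n2-|[v]|$. Let $\dinv(v)$ count
the pairs of letters $\cdots x\cdots y\cdots$ with $x-y\in\{0,1\}$ in the
infinite word $\cdots(-2)(-1)v$; the prefix is irrelevant for Dyck vectors.
Finally, put $\defc(v)=\binom n2-\area(v)-\dinv(v)$. Both $\dinv$ and $\defc$
are unchanged by $v\mapsto0v^+$, so they are statistics on partitions.

If $z$ is a Dyck vector and $E$ is a ternary Dyck vector, both of length $m$,
then
\begin{equation}\label{eq:stats}
\begin{split}
 (\area,\dinv,\defc)(00z^+)&=(\area,\dinv,\defc)(z)+(m,1,m),\\
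 (\area,\dinv,\defc)(0E1)&=(\area,\dinv,\defc)(E)+(1,m,m).
\end{split}
\end{equation}
Indeed, the only new dinv pair in $00z^+$ is $00$, while each letter of $E$
pairs with exactly one of the two new letters of $0E1$. In both lines the
increments must add up to $\binom{m+2}2-\binom m2=2m+1$.

\subsection{The Successor Map}

\begin{definition}
The partial map $\NU$ on partitions is the union of the maps $\NU_1$ and
$\NU_2$ given by
\begin{align}
 \NU_1[01R]&=[0R0],\label{eq:N1}\\
 \NU_2[012^hR(-1)^{h-1}]&=[0^h1R1^h] &&(h\geq2),\label{eq:N2a}\\
 \NU_2[012^hR(-1)^{h}]&=[0^{h+1}R01^h] &&(h\geq1).\label{eq:N2b}
\end{align}
A rule applies when its right-hand word is a QDV and, in the case of $\NU_2$,
no letter of $R$ exceeds $2$.
\end{definition}

Changing representatives in~\eqref{eq:N1} gives a working rule for $\NU_1$.
Suppose $v$ begins with $00$ or $01$, and $01\cdots d$ is its longest prefix of
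that shape. \emph{Delete this $d$ and append $d-1$.} Then $\NU_1[v]$ is defined
iff the new word is a QDV, in which case the new word represents it.
We note two consequences.
\begin{itemize}
\item[(F1)] If $v$ begins with $012$ and ends in $-1$, then $\NU_1[v]$ is
 undefined.
\item[(F2)] Suppose $v$ does not begin with $01$ and ends in a positive letter.
 Then no representative of $[v]$ ends in $0$, so $[v]$ is not a value of
 $\NU_1$. It is a value of $\NU_2$ only if $v$ itself is a right-hand word
 in~\eqref{eq:N2a} or~\eqref{eq:N2b}, since those words are shortest
 representatives.
\end{itemize}

\begin{lemma}\label{lem:NU}
The map $\NU$ is well-defined and one-to-one. It raises dinv by $1$ and
preserves deficit.
\end{lemma}
\begin{proof}
A partition has exactly one representative $01R$ with $R$ not beginning with
$2$, and at most one representative ending in a given letter. So $\NU_1$ is
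well-defined and one-to-one. By (F1) and (F2), $\NU_1$ and $\NU_2$ have
disjoint domains and disjoint images. Suppose a left-hand word for $\NU_2$ has
exactly $p$ consecutive $2$s after its prefix $01$ and ends in exactly $r$
copies of $-1$. Then~\eqref{eq:N2a} forces $h=r+1\leq p$,
while~\eqref{eq:N2b} forces $h=p\leq r$. So $\NU_2$ is well-defined. Suppose a
right-hand word begins with exactly $p$ zeroes and ends in exactly $r$ ones.
Then~\eqref{eq:N2a} forces $h=p\leq r$, while~\eqref{eq:N2b} forces $h=r<p$.
So $\NU_2$ is one-to-one.

Each rule keeps the length and lowers the area by $1$, so it remains to compute
dinv. We use a familiar cyclic invariance (compare~\cite[\S1]{Haw26b}). Since
$x-y\in\{0,1\}$ iff $y-(x-1)\in\{0,1\}$, passing from a word $PQR$ to $PRQ^-$
preserves the number of pairs between $Q$ and $R$. For $(P,Q)$ equal to
$(0,1)$, $(0^h1,2^h)$, or $(0^{h+1},12^h)$, the pairs between $P$ and $Q$ give
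a gain of $1$, $h$, or $h+1$. The words $PRQ^-$ are the right-hand words of the
three rules, and the left sides are reached from $[PQR]$ by $0$, $h-1$, or $h$
applications of $\NU_1$. Hence each rule raises dinv by $1$.
\end{proof}

It follows that the set of partitions is a disjoint union of
\emph{$\NU$-segments}, meaning maximal sequences
$\gamma,\NU(\gamma),\NU^2(\gamma),\ldots$. Each is a concatenation of
\emph{$\NU_1$-segments}, defined in the same way.

\begin{lemma}\label{lem:stair}
Let $v$ be a corner of length $n$. The profile of
$[v],\NU_1[v],\NU_1^2[v],\ldots$ is a prefix of
$n(n+1)^n(n+2)^{n+1}\cdots$ with at least two terms. A term is followed by one
with larger $\mind$ iff its reduced vector is a corner.
\end{lemma}
\begin{proof}
A corner $00R$ is sent to $[0R(-1)]=[01R^+0]$. The new reduced vector is one
letter longer, and its second $0$ is its last letter. On a reduced vector
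beginning with $01$, the map $\NU_1$ (if defined) deletes a letter between the
first two $0$s and appends a nonnegative letter. This keeps the length and
moves the second $0$ one place to the left.
\end{proof}

\subsection{Tails and the Area Threshold}

For a partition $\rho$ with $n_i$ parts equal to $i$, put
$B_\rho=01^{n_1}01^{n_2}\cdots01^{n_{\rho_1}}$. For the zero partition
$\ptn0$, this word is empty and $\rho_1=0$. The vector $0B_\rho$ is reduced,
with length $1+\rho_1+\ell(\rho)$ and area $\ell(\rho)$. Its deficit is
$|\rho|$, because the pairs missed by dinv are the $\sum_i(i+1)n_i$ pairs
$\cdots0\cdots1\cdots$.

\begin{definition}
Let $\TI(\rho)=[0B_\rho]$, which is not a value of $\NU_1$. The \emph{tail}
$\tail(\rho)$ is the $\NU_1$-segment starting at $\TI(\rho)$. The
\emph{second-order tail} $\tail_2(\rho)$ is the $\NU$-segment containing
$\TI(\rho)$, and its first term is $\TI_2(\rho)$.
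\end{definition}

For binary words $Y$ and $Z$, the working rule moves the letters of $Y$ one at
a time and gives
\begin{equation}\label{eq:rotate}
 \NU_1^{\len(Y)}[0YZ]=[0ZY^-]=[01Z^+Y].
\end{equation}

\begin{lemma}\label{lem:tail}
(a)~Every binary Dyck vector is uniquely of the form $01^xB_\rho0^y$, and its
class lies in $\tail(\rho)$.
\\ (b)~The profile of $\tail(\rho)$ is the infinite sequence
$h(h+1)^h(h+2)^{h+1}\cdots$, where $h=\len(0B_\rho)$.
\\ (c)~The second-order tails are pairwise disjoint.
\end{lemma}
\begin{proof}
The factorization is unique because the nonempty words $B_\rho$ are exactly the
binary words that begin with $0$ and end in $1$. By~\eqref{eq:rotate}, $\NU_1$
leads from $[0B_\rho0^j]$ to $[01^{j+1}B_\rho]$, and from there through every
$[01^xB_\rho0^y]$ with $x+y=j+1$. Induction on $j$ proves~(a) and shows that
$\tail(\rho)$ is infinite. Lemma~\ref{lem:stair} now gives~(b); for
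$\rho=\ptn0$, apply it to $\NU_1[0]=[00]$. Part~(c) holds because $\TI(\rho)$
is the last term of $\tail_2(\rho)$ that is not a value of $\NU_1$.
\end{proof}

We now introduce the \emph{area threshold}
\[ \theta_n(\rho)=2n-5-\rho_1. \]

\begin{lemma}\label{lem:theta}
(a)~If $z=01^xB_\rho0^y$ has length $n-2$, then
$\area(00z^+)=\theta_n(\rho)-y$.
\\ (b)~Let $E=01Z^+Y$ have length $n-2$, where $Y$ and $Z$ are binary and $Y$
is nonempty. Then $[E]$ is a term other than the first in some $\tail(\rho)$,
and $\area(0E1)\leq\theta_n(\rho)-2$.
\end{lemma}
\begin{proof}
(a)~The word $z$ has $1+\rho_1+y$ zeroes, so
$\area(00z^+)=2(n-2)-(1+\rho_1+y)$.

(b)~Write $0YZ=01^xB_\rho0^y$. The first claim follows from~\eqref{eq:rotate}.
The word $0YZ$ has length $n-3$ and at least $1+\rho_1$ zeroes, and
$\len(Z)\leq n-5$. So
\[ \area(0E1)=2+\len(Z)+\area(0YZ)\leq2+(n-5)+(n-4-\rho_1)
   =\theta_n(\rho)-2.\qedhere \]
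\end{proof}

\section{A Family of Second-Order Tails}
\label{sec:tail2}

This section describes the second-order tails with which the new chains will
end. For a partition $\lambda$, an integer $a\geq2$, and $\epsilon\in\{0,1\}$,
define
\[ v(\lambda,a,\epsilon)=00w^+=0012^{a-\epsilon}B_\lambda^+1^\epsilon,
   \quad\mbox{where } w=01^{a-\epsilon}B_\lambda0^\epsilon. \]
By Lemma~\ref{lem:tail}(a), this vector determines $(\lambda,a,\epsilon)$.
Its length is $L=a+3+\lambda_1+\ell(\lambda)$. By~\eqref{eq:stats} and
Lemma~\ref{lem:theta}(a),
\begin{equation}\label{eq:V}
 \defc(v(\lambda,a,\epsilon))=|\lambda|+L-2,\qquad
 \area(v(\lambda,a,\epsilon))=\theta_L(\lambda)-\epsilon.
\end{equation}

\begin{proposition}\label{prop:tail2}
Let $V=v(\lambda,a,\epsilon)$ have length $L$ and area $A$.
\\ (a)~There is a unique $\mu$ with $\TI_2(\mu)=[V]$. The $\NU_1$-segments of
$\tail_2(\mu)$ start at corners $S_0=V,S_1,\ldots,S_J=0B_\mu$.
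\\ (b)~We have $\area(S_j)=A-2j$, and the lengths $L_j=\len(S_j)$ weakly
increase. For $j\geq1$, the term preceding $[S_j]$ has $\mind$ equal to $L_j+1$.
\\ (c)~For $j\geq1$, we have $S_j=0E_j1$ with $E_j$ as in
Lemma~\ref{lem:theta}(b).
\end{proposition}
\begin{proof}
We use three moves on a ternary corner of length $n$, which are essentially
those of~\cite[Lemma 3.12]{HLLL21}:
\[ \begin{array}{lll}
\mbox{(M1)} & 00122X\longmapsto001X11; & \\
\mbox{(M2)} & 0012X\longmapsto00X01, & \mbox{if $X$ does not begin with $2$;}\\
\mbox{(M3)} & 001Z^+Y\longmapsto00Z^+1Y0,
   & \mbox{if $Y,Z$ are binary and $Z$ begins with $0$.}
\end{array} \]
Each of (M1) and (M2) is one step of $\NU_1$, reaching a partition with
$\mind=n+1$, followed by one step of $\NU_2$. The second step
is~\eqref{eq:N2a} with $h=2$ for (M1) and~\eqref{eq:N2b} with $h=1$ for (M2).
These two moves keep the length and lower the area by $2$. Move (M3) keeps the
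area and raises the length by $1$. It uses only $\NU_1$, applied the indicated
numbers of times:
\begin{align*}
 [001Z^+Y]&\xrightarrow{\ 1\ }[01Z^+Y(-1)]\xrightarrow{\len(Z)}[01Y(-1)Z]\\
 &\xrightarrow{\len(Y)+1}[0(-1)Z0Y^-]=[010Z^+1Y]\xrightarrow{\ 1\ }[00Z^+1Y0].
\end{align*}
The second arrow is legal because the first letter appended after $-1$ is $0$.

Call a Dyck vector \emph{good} if it has the form $00P1Q$, where $P$ is a word
in $\{1,2\}$ and $Q$ is binary. A good vector containing a $2$ begins with
$0012$ or $0011$. In the first case, (M1) or (M2) turns it into $u1$ with $u$
good, and $u1$ is then good as well. In the second case, (M3) applies with
$P=1Z^+$ and $Y=1Q$, and gives a good vector whose first $2$ is one place
further left. If $\epsilon=1$, then $V$ is good. If $\epsilon=0$, then
$V=00122P$ for a word $P$ in $\{1,2\}$, and (M1) turns $V$ into $u1$ with
$u=001P1$ good.

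So we can apply moves, starting from $V$, as long as a $2$ remains. Moves (M1)
and (M2) remove $2$s, and (M3) creates none and cannot be repeated forever.
The process therefore ends, by (M1) or (M2), at a binary corner ending in $1$,
which is $0B_\mu$ for some $\mu$. Now $V$ ends in $2$ or $21$, whereas the
right-hand words for $\NU_2$ end in $01$ or $11$. By (F2), $[V]$ begins its
$\NU$-segment, so $[V]=\TI_2(\mu)$. Lemma~\ref{lem:tail}(c) gives uniqueness.

The vectors $S_1,\ldots,S_J$ are the outputs of the moves (M1) and (M2), which
proves (a) and (b). Each of them is $u1$ with $u$ good and $\len(u)\geq4$. Thus
$u=001Z^+Y$ with $Y$ and $Z$ binary and $Y$ nonempty, which proves~(c).
\end{proof}

When $\TI_2(\mu)=[v(\lambda,a,\epsilon)]$, the partition $\lambda$ is called
the \emph{flag type} of $\mu$.

\begin{example}\label{ex:moves}
Starting from $v(\ptn1,3,0)$ and $v(\ptn1,3,1)$, we find
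\begin{align*}
 &00122212\xrightarrow{\rm M1}00121211\xrightarrow{\rm M2}00121101
   \xrightarrow{\rm M2}00110101=0B_{\ptn{3211}},\\
 &00122121\xrightarrow{\rm M1}00112111\xrightarrow{\rm M3}001211110
   \xrightarrow{\rm M2}001111001=0B_{\ptn{31111}}.
\end{align*}
So $\ptn{3211}$ and $\ptn{31111}$ have flag type $\ptn1$, with $J=3$ and $J=2$,
respectively.
\end{example}

\section{Flagpole Partitions}
\label{sec:flag}

A partition $\mu$ is a \emph{flagpole partition} if
$|\mu|\leq2\mind(\TI_2(\mu))-8$. This section shows that every such $\mu$ has a
flag type, as in~\cite[Theorem 4.4]{HLLL21}. The result is needed only to
deduce the flagpole case of the main theorem from the generalized case.

\begin{theorem}\label{thm:flag}
If $\mu$ is a flagpole partition, then $\TI_2(\mu)=[v(\lambda,a,\epsilon)]$ for
a vector $v(\lambda,a,\epsilon)$ of length $L\geq|\lambda|+6$.
\end{theorem}
\begin{proof}
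Let $V$ be the reduced vector of $\TI_2(\mu)$ and let $L=\len(V)$, so that
$\defc(V)=|\mu|\leq2L-8$.

\emph{Step~1.} We show that $V$ is ternary and has one of the forms
\begin{itemize}
\item[(i)] $0^p1^r$ with $p\in\{r,r+1\}$;
\item[(ii)] $0^p\cdots21^r$ with $p\geq2$ and $p>r\geq0$;
\item[(iii)] $01^p0\cdots2^r$ with $r\geq p\geq1$.
\end{itemize}
This step follows part of~\cite[\S3.2]{HLLL21}. Call a QDV \emph{cycled
ternary} if its letters lie in $\{-1,0,1,2\}$ and no $-1$ precedes a $2$.
The partition $\TI(\mu)$ has such a representative, and we check that this
property passes from $\NU(\gamma)$ to $\gamma$. Let $v\neq0$ be the shortest
cycled ternary representative of its class. Then $v$ is neither $01$ nor
$01R2$, since $0$ or $0R^-1$ would be shorter. If $v$ is $0R(-1)$, $0R0$, or
$01R1$, then $[v]$ is the image under $\NU_1$ of $[00R]$, $[01R]$, or $[012R]$,
and these words are cycled ternary. In all other cases (F2) applies, and if $v$
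is a right-hand word for $\NU_2$, then the left-hand word is cycled ternary.

So either $V=0$, which has form (i), or $[V]=[v]$ for a cycled ternary $v$ that
satisfies the hypothesis of (F2) and is not a right-hand word for $\NU_2$.
If $v$ ends in $2$, then $V=v$ has form (ii). Otherwise, write $v=0^pR1^r$ with
$p,r\geq1$ maximal. If $R$ is empty, then~\eqref{eq:N2a} excludes $p<r$
and~\eqref{eq:N2b} excludes $p>r+1$, giving (i). If $R$ is nonempty, it begins
with $\pm1$ and ends in $0$ or $2$. For $p>r$, rule~\eqref{eq:N2b} forces $R$
to end in $2$, so $V=v$ has form (ii). For $p\leq r$, rule~\eqref{eq:N2a}
forces $R$ to begin with $-1$, so $v$ has no $2$ and $V=0v^+$ has form (iii).

\emph{Step~2.} We show that $V$ has exactly two $0$s and begins with $0012$.
Form (i) is impossible, because there
$\defc(V)-(2L-8)=(p-3)(r-2)+2>0$. In the other forms, the last $0$ precedes the
last $2$. Let $V$ have $e_0+1$ zeroes, $e_1$ ones, and $e_2$ twos, so each
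$e_i\geq1$ and $2L-7=2(e_0+e_1+e_2)-5$.

The pairs missed by dinv are the pairs $\cdots2\cdots0\cdots$ and the strictly
increasing pairs. Exactly $\area(V)$ of the latter start at the first $0$ or
the first $1$. Therefore $\defc(V)=e_0e_2+T$, where $T$ is the sum of the
following \emph{weights} of the $1$s. A letter $1$ gets one unit for each
earlier $0$ other than the first. Unless it is the first $1$, it also gets one
unit for each later $2$.

In forms (ii) and (iii), every $1$ other than the first has weight at least
$2$, with one exception. If $e_0=1$ and $V$ ends in $1$, then $V=00\cdots21$,
and the first and last $1$s both have weight $1$. In either situation, if some
$1$ other than the first precedes a $2$ and has weight $c$, then
$T\geq c+2(e_1-2)$.

Suppose $e_0\geq2$. The $1$ just after the last $0$ precedes a $2$. Either it
is the first $1$ and has weight $e_0$, or it has weight at least $e_0+1$.
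Both cases give $T\geq e_0+2e_1-3$, so
\[ \defc(V)\geq2L-7+(e_0-2)(e_2-1)\geq2L-7, \]
a contradiction. Hence $e_0=1$. If $V$ did not begin with $0012$, the $1$ just
before the first $2$ would not be the first $1$ and would have weight $1+e_2$.
This would give $\defc(V)\geq2e_2+2e_1-3=2L-7$, again a contradiction.

\emph{Step~3.} Now $V$ has form (ii) with $p=2$ and $r\leq1$. So $V=00w^+$,
where $w=01^{a-\epsilon}B_\lambda0^\epsilon$ for some $\lambda$ and $a$, and
$\epsilon=r$. By~\eqref{eq:stats}, $|\mu|=|\lambda|+L-2$, so the flagpole
inequality says $L\geq|\lambda|+6$. Finally
$a=L-3-\lambda_1-\ell(\lambda)\geq2$, because
$\lambda_1+\ell(\lambda)\leq|\lambda|+1$.
\end{proof}

\section{Chain Collections and the Opposite Property}
\label{sec:collections}

This section lists the conditions that the recursion assumes and must
reproduce. They are those of~\cite[\S5 and Definition 6.1]{HLLL21}.

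\begin{definition}\label{def:collection}
A \emph{chain collection} consists of a set $\mcP$ of partitions that includes
all partitions of size at most $5$, a size-preserving involution
$\rho\mapsto\rho^*$ of $\mcP$, and pairwise disjoint sequences of partitions
$\C_\rho=(c_\rho(i):i\geq\ell(\rho^*))$ for $\rho\in\mcP$, each satisfying
(C1)--(C7) below. Cut the profile of $\C_\rho$ into maximal weakly increasing
\emph{runs}. Let there be $N$ runs, and let the $j$th run start at index $a_j$
with exactly $m_j+1$ copies of $h_j$. Starred symbols refer to $\C_{\rho^*}$.
\begin{itemize}
\item[(C1)] \emph{Basic structure.} Each $c_\rho(i)$ has dinv $i$ and deficit
 $|\rho|$, and $\C_\rho$ ends with $\tail(\rho)$.
\item[(C2)] \emph{Local structure.} The last run starts at $\TI(\rho)$. For
 $j<N$, the $j$th run contains $h_j+1$ and is a prefix of the \emph{staircase}
 $h_j^{m_j+1}(h_j+1)^{h_j}(h_j+2)^{h_j+1}\cdots$.
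\item[(C3)] \emph{The $amh$-hypotheses.} We have $N^*=N$ and, with $j'=N+1-j$,
 \[ h^*_{j'}=h_j,\qquad m^*_{j'}=m_j,\qquad
    a_j+m_j+|\rho|+a^*_{j'}=\tbinom{h_j}2. \]
\end{itemize}
The remaining conditions form the \emph{extra structure}.
\begin{itemize}
\item[(C4)] The sequence $h_1,\ldots,h_N$ weakly decreases and then weakly
 increases.
\item[(C5)] For $j<N$, no value in the $j$th run exceeds $1+\max(h_j,h_{j+1})$.
\item[(C6)] A term is followed by one with larger $\mind$ iff its reduced
 vector is $0$ or a corner.
\item[(C7)] $\C_\rho$ contains $\tail_2(\rho)$.
\end{itemize}
\end{definition}

The next result and the idea of its proof are from~\cite[\S3]{HLLL20}.

\begin{proposition}\label{prop:opp}
In a chain collection, every pair $\C_\rho,\C_{\rho^*}$ has the opposite
property~\eqref{eq:opp}.
\end{proposition}
\begin{proof}
Fix $n$ and put $M=\binom n2-|\rho|$. By Lemma~\ref{lem:tail}(b), the last run
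is also a staircase. If $h_j\leq n$, the infinite $j$th staircase is at most
$n$ exactly at the indices from $a_j$ to
$a_j+m_j+\binom n2-\binom{h_j}2=M-a^*_{j'}$. We claim that
\[ \{i:\mind(c_\rho(i))\leq n\}
   =\bigcup_{j:\,h_j\leq n}\{i:a_j\leq i\leq M-a^*_{j'}\}. \]
The inclusion $\subseteq$ is clear. Given $i$ on the right, take the largest
$j$ that contributes it. If $j<N$ and $i\geq a_{j+1}$, then the whole $j$th run
is at most $n$, so $h_{j+1}<n$. Since $M-a^*_{j'}$ increases with $j$, the
index $j+1$ would contribute $i$ too. So $i$ lies in the $j$th run, which
proves the claim. By (C3), the reflection $i\mapsto M-i$ carries this union to
the corresponding union for $\rho^*$, and this is~\eqref{eq:opp}.
\end{proof}

Let $z$ be a Dyck vector with $[z]\in\C_\rho$. By Proposition~\ref{prop:opp},
there is a unique Dyck vector $\omega(z)$ of the same length, with class in
$\C_{\rho^*}$, whose area and dinv are those of $z$ interchanged. We call it
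the \emph{mirror} of $z$. Clearly $\omega(\omega(z))=z$.

\begin{lemma}\label{lem:mirror}
Let $z$ be a Dyck vector of length $m\geq2$ with $[z]\in\C_\rho$.
\\ (a)~If the term after $[z]$ has $\mind\leq m$, then $z$ begins with $01$.
\\ (b)~If there is a term just before $[z]$ and it has $\mind\leq m$, then
$\omega(z)$ begins with $01$.
\end{lemma}
\begin{proof}
(a)~Otherwise $z$ is a corner, so $\mind[z]=m$ and (C6) fails.
(b)~The preceding term is represented by a Dyck vector $y$ of length $m$ and
area $\area(z)+1$. So $[\omega(y)]$ is the term after $[\omega(z)]$ in
$\C_{\rho^*}$, and (a) applies to $\omega(z)$.
\end{proof}

\section{Constructing the New Global Chains}
\label{sec:construct}

\subsection{Statement of Results}

Fix a chain collection indexed by $\mcP$ and an integer $k$ larger than the
size of every member of $\mcP$. In particular, $k\geq6$.

\begin{definition}\label{def:gen-flag}
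A partition $\mu$ is a \emph{generalized flagpole partition} if
$\TI_2(\mu)=[V]$, where $V=v(\lambda,a,\epsilon)$, $\lambda\in\mcP$, and the
length $L$ of $V$ satisfies
\begin{equation}\label{eq:L}
 L\geq5+\lambda_1+\ell(\lambda)\quad\mbox{and}\quad
 L\geq5+\lambda_1^*+\ell(\lambda^*).
\end{equation}
\end{definition}

Let $\mu$ be such a partition of size $k$, and put $A=\area(V)$ and
$D=\dinv(V)$. By~\eqref{eq:L}, there is $b\geq2$ such that $v(\lambda^*,b,0)$
and $v(\lambda^*,b,1)$ have length $L$. By~\eqref{eq:V}, both have deficit $k$,
and exactly one of them, say $V^*$, has $\dinv(V^*)\equiv A\pmod2$. Define
$\mu^*$ by $\TI_2(\mu^*)=[V^*]$, using Proposition~\ref{prop:tail2}(a). This is
again a generalized flagpole partition of size $k$. We use the notation of that
proposition, with stars for the data attached to $V^*$. Since
\begin{equation}\label{eq:DA}
 D+A=\tbinom L2-k=D^*+A^*,
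\end{equation}
we also have $D\equiv A^*\pmod2$, and so $\mu^{**}=\mu$.

The \emph{needed partitions} for $\mu$ are $\lambda$ and all $\rho$ such that
$\tail(\rho)$ contains some $[E_j]$ or $[E_j^*]$ with $j\geq1$.

By Theorem~\ref{thm:flag}, a flagpole partition with flag type in $\mcP$
satisfies~\eqref{eq:L}. Its partner $\mu^*$ has the same size and the same $L$,
so it is a flagpole partition too.

\begin{theorem}\label{thm:main}
Let $\mcM$ be the set of generalized flagpole partitions of size $k$ whose
needed partitions all lie in $\mcP$. There are explicit chains $\C_\mu$ for
$\mu\in\mcM$ that, together with $\mu\mapsto\mu^*$, extend the given collection
to a chain collection indexed by $\mcP\cup\mcM$. In particular,
$\Cat_{n,\mu^*}(t,q)=\Cat_{n,\mu}(q,t)$ for all $\mu\in\mcM$ and all $n>0$.
The same holds with flagpole partitions in place of generalized flagpole
partitions.
\end{theorem}

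\begin{theorem}\label{thm:iterate}
Start with a chain collection whose largest indexing partition has size $k_0$,
and apply either version of Theorem~\ref{thm:main} for $k=k_0+1,k_0+2,\ldots$
in turn. Every stage is a chain collection, and so is the union of all stages.
\end{theorem}

The set $\mcM$ is closed under $\mu\mapsto\mu^*$. From now on we fix
$\mu\in\mcM$; everything proved for $\mu$ also holds for $\mu^*$.

\subsection{A Lower Bound for $D$}

\begin{lemma}\label{lem:D}
We have $D\geq2L-7$, and $D\geq\theta_L(\sigma)-1$ for every partition $\sigma$
of size $|\lambda|$. Consequently, $D\geq A^*$.
\end{lemma}
\begin{proof}
By~\eqref{eq:V} and~\eqref{eq:DA},
\[ D=2L-8+\tbinom{L-5}2-|\lambda|+\lambda_1+\epsilon. \]
If $\lambda\neq\ptn0$, then~\eqref{eq:L} gives
$\binom{L-5}2\geq\binom{\lambda_1+\ell(\lambda)}2
 \geq\lambda_1\ell(\lambda)\geq|\lambda|$, so
$D\geq2L-7\geq\theta_L(\sigma)-1$. If $\lambda=\ptn0$, then $L=k+2\geq8$, so
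$D\geq2L-5=\theta_L(\sigma)$. Taking $\sigma=\lambda^*$ gives $D\geq A^*-1$,
and $D-A^*$ is even.
\end{proof}

\subsection{The Antipodal and Bridge Vectors}

The sequence $\tail_2(\mu)$ supplies the dinv values from $D$ onward. We must
supply those from $\ell(\mu^*)=A^*-2J^*$ to $D-1$. For
$i=\ell(\mu^*),\ell(\mu^*)+2,\ldots,D-2$, define $G_i=00z_i^+$ as follows.
\begin{itemize}
\item \emph{Antipodal case:} If $i=A^*-2j$ with $1\leq j\leq J^*$, let
 $z_i=\omega(E_j^*)$.
\item \emph{Bridge case:} If $i\geq A^*$, let $z_i$ be the representative of
 $c_\lambda(i-1)$ of length $L-2$.
\end{itemize}
Thus $G_i$ has length $L_j^*$ in the first case and length $L$ in the second.

\begin{lemma}\label{lem:G}
Each $G_i$ is a well-defined Dyck vector with dinv $i$ and deficit $k$.
It begins with $0012$ and contains a $3$.
\end{lemma}
\begin{proof}
The last sentence means that $z_i$ begins with $01$ and is not binary.

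\emph{Antipodal case.} Put $n=L_j^*$. By Lemma~\ref{lem:theta}(b), $[E_j^*]$ is
a term other than the first in some $\tail(\rho)$. Since $\rho$ is needed, it
lies in $\mcP$, so $z_i$ is defined. The profile of a tail weakly increases, so
$z_i$ begins with $01$ by Lemma~\ref{lem:mirror}(b). By~\eqref{eq:stats},
$\defc(G_i)=\defc(S_j^*)=k$ and $\dinv(G_i)=\area(S_j^*)=i$.
Using~\eqref{eq:DA}, we get
\[ \area(G_i)=\tbinom n2-\tbinom L2+D^*+2j\geq L(n-L)+D^*+2. \]
Suppose $z_i$ is binary, with class in $\tail(\sigma)$. Then
$\area(G_i)\leq\theta_n(\sigma)$ by Lemma~\ref{lem:theta}(a). We apply
Lemma~\ref{lem:D} to $\mu^*$. If $n=L$, then $|\sigma|=k-L+2=|\lambda^*|$, so
$D^*+2>\theta_n(\sigma)$. If $n>L$, then
$L(n-L)+D^*+2>2(n-L)+2L-5\geq\theta_n(\sigma)$. Both cases are contradictions.

\emph{Bridge case.} The term $c_\lambda(i-1)$ exists because
$i\geq A^*>\ell(\lambda^*)$. Write $V=00w^+$. Then $w$ has length $L-2$, and
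$[w]=c_\lambda(D-1)$ lies in $\tail(\lambda)$. So the terms of $\tail(\lambda)$
up to $[w]$ have $\mind\leq L-2$. By (C2) and (C3), the chain $\C_\lambda$ has
$h_N=\len(0B_\lambda)$ and $h_1=\len(0B_{\lambda^*})$, and both are at most
$L-4$ by~\eqref{eq:L}. By (C4) and (C5), all terms before $\tail(\lambda)$ have
$\mind\leq L-3$. Hence $z_i$ is a Dyck vector, and it begins with $01$ by
Lemma~\ref{lem:mirror}(a). By~\eqref{eq:stats}, $G_i$ has dinv $i$ and deficit
$|\lambda|+L-2=k$, so $\area(G_i)=A+D-i\geq A+2$.

Suppose $z_i$ is binary. If $z_i$ is reduced, then $\mind[z_i]=L-2$, which
forces $[z_i]\in\tail(\lambda)$. If not, then $z_i=01^{L-3}$ has deficit $0$,
so $\lambda=\ptn0$ and again $[z_i]\in\tail(\lambda)$.
Lemma~\ref{lem:theta}(a) now gives the contradiction
$\area(G_i)\leq\theta_L(\lambda)\leq A+1$.
\end{proof}

\begin{definition}
The chain $\C_\mu$ consists of the pairs $[G_i],\NU_1[G_i]$ in order of
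increasing $i$, followed by $\tail_2(\mu)$.
\end{definition}

\begin{example}
In Example~\ref{ex:moves}, take $\mu=\ptn{3211}$. Then $L=8$, $D=11$, $A=10$,
and $\mu^*=\ptn{31111}$. The needed partitions are $\ptn1$ and $\ptn0$, whose
chains are just their tails. The $\NU_1$-segments of the two new chains start
at the following corners, listed downward for $\mu$ and upward for $\mu^*$.
\[ \begin{array}{lrr|lrr}
 \multicolumn{1}{c}{\C_\mu}&\dinv&\area&
 \multicolumn{1}{c}{\C_{\mu^*}}&\dinv&\area\\\hline
 G_5=001234554&5&24& S_2^*=001111001&24&5\\
 G_7=00123323&7&14& S_1^*=00112111&14&7\\
 G_9=00122322&9&12& S_0^*=00122121&12&9\\
 S_0=00122212&11&10& G_{10}^*=00123221&10&11\\
 S_1=00121211&13&8& G_8^*=00123232&8&13\\
 S_2=00121101&15&6& G_6^*=00123432&6&15\\
 S_3=00110101&17&4& G_4^*=00123434&4&17
\end{array} \]
\end{example}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
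Conditions (C1) and (C7) hold by Lemmas~\ref{lem:NU} and~\ref{lem:G}.

\emph{Step~1.} We show that each pair $[G_i],\NU_1[G_i]$ is an entire
$\NU$-segment. Since $G_i$ contains a $3$, (F2) shows that $[G_i]$ is not a
value of $\NU$. The word $0z_i^+(-1)$ representing $\NU_1[G_i]$ begins with
$012$, ends in $-1$, and contains a $3$. So neither $\NU_1$ nor $\NU_2$ applies
to it.

\emph{Step~2.} We determine the runs. The chain $\C_\mu$ is a concatenation of
$\NU_1$-segments starting at the corners $G_i$ and $S_j$. In order, these
corners have lengths
\[ L^*_{J^*}\geq\cdots\geq L_1^*\geq L=\cdots=L\leq L_1\leq\cdots\leq L_J. \]
The segment of $G_i$ has profile $\len(G_i),\len(G_i)+1$, and the next corner
is no longer than $G_i$. For $j\geq1$, the profile of the segment of $S_{j-1}$
ends with $L_j+1$, and the next corner has length $L_j$. So the profile drops
at every junction. By Lemma~\ref{lem:stair}, the runs are exactly the profiles
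of these segments, every $m_j$ is $0$, and (C2) and (C6) hold. The displayed
lengths are the $h_j$, which gives (C4), and the final values just found give
(C5).

\emph{Step~3.} We check (C3). By Lemma~\ref{lem:G}, the triples
$(\len,\dinv,\area)$ of the corners in Step~2 are, in order,
\[ \begin{array}{ll}
 (L_j^*,\area(S_j^*),\dinv(S_j^*)) & \mbox{for } j=J^*,\ldots,1;\\
 (L,\ i,\ D+A-i) & \mbox{for } i=A^*,A^*+2,\ldots,D;\\
 (L_j,\dinv(S_j),\area(S_j)) & \mbox{for } j=1,\ldots,J.
\end{array} \]
By~\eqref{eq:DA}, reversing this list and interchanging the last two
coordinates gives the list for $\mu^*$. So $N^*=N$, $h^*_{j'}=h_j$, and
$a^*_{j'}$ is the area of the $j$th corner of $\C_\mu$. The equation in (C3)
is now the identity $\dinv+\defc+\area=\binom{\len}2$ for that corner.

\emph{Step~4.} We prove that the chains are disjoint. The new chains have
deficit $k$, so they avoid the old ones. Each new chain is a union of entire
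$\NU$-segments, and its only infinite segment $\tail_2(\mu)$ determines $\mu$.
So it suffices to recover $\mu$ from any one vector $G_i=00z^+$. This vector
determines its length $n$, its dinv $i$, and the unique $\sigma\in\mcP$ with
$[z]\in\C_\sigma$. In the bridge case, $\sigma=\lambda$ and $n=L$,
so~\eqref{eq:V} gives
\[ i\geq A^*\geq\theta_n(\sigma^*)-1. \]
In the antipodal case, $[E_j^*]\in\tail(\sigma^*)$, so Lemma~\ref{lem:theta}(b)
gives
\[ i=\area(0E_j^*1)\leq\theta_n(\sigma^*)-2. \]
Thus $G_i$ tells us which case occurs. In the bridge case, $V$ is the unique
vector $v(\sigma,a,\epsilon)$ of length $n$ whose dinv has the parity of $i$.
In the antipodal case, $\tail_2(\mu^*)$ is the $\NU$-segment containing
$[0\,\omega(z)\,1]$. Either way, $\mu$ is determined.

We therefore have a chain collection, and Proposition~\ref{prop:opp} gives the
opposite property. The flagpole partitions in $\mcM$ form a subset closed under
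$\mu\mapsto\mu^*$, so the last assertion follows by restriction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iterate}]
Before stage $k$, all indexing partitions have size less than $k$, so
Theorem~\ref{thm:main} applies by induction. Each requirement in
Definition~\ref{def:collection} involves at most two chains at a time, so it
passes to the increasing union.
\end{proof}

\end{document}
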